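\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\Eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Zero inertia limits for aggregation models with pointy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
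We study the zero inertia limit of a kinetic aggregation model whose potential may have a conical tip, as Morse potentials do. For semiconvex potentials we prove convergence at the optimal rate $O(\Eps)$ in the Wasserstein distance, in every dimension, for all initial measures with finite second moment, and for all times, including those after blow-up. The proof rests on an optimal error estimate for a damped second-order flow of a nonsmooth energy in a Hilbert space. For a repulsive tip in dimension $d\ge2$ we find the sharp threshold on the concentration of the initial density: the rate $O(\Eps)$ holds above it and degrades at it, while below it the limit can depend on the initial velocities.
\end{abstract}

\section{Introduction}\label{sect:intro}

This paper concerns the derivation of the aggregation equation
\begin{equation}\label{eq:agg}
\rho_t+\nabla\cdot(\rho u)=0,\qquad u=-\nabla K\ast\rho,
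\end{equation}
from a model with small inertia. Here $\rho(t,x)$ is a population density in $\Rd$ and $K$ is an interaction potential. The individuals in \eqref{eq:agg} adjust their velocities instantaneously. Giving them a response time $\Eps>0$, as in \cite{BV}, leads to the particle system
\begin{equation}\label{eq:particles}
\Eps\ddot x_i+\dot x_i=-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
and to its kinetic counterpart
\begin{equation}\label{eq:kin}
\partial_tf_\Eps+v\cdot\nabla_xf_\Eps=\frac1\Eps\nabla_v\cdot\bigl((v+\nabla K\ast\rho_\Eps)f_\Eps\bigr),
\qquad \rho_\Eps=\int f_\Eps\,dv,\qquad f_\Eps\big|_{t=0}=f_0 .
\end{equation}

Following earlier work of Jabin \cite{Jabin}, Fetecau and Sun \cite[Theorems 5.1 and 5.3]{FS} proved that $\rho_\Eps\to\rho$ and $f_\Eps\to\rho\,\delta(v-u)$ as $\Eps\to0$, provided $\nabla K\in W^{1,\infty}$ and $f_0$ has compact support. Their proof is by compactness and gives no rate. They point out that it does not apply to pointy potentials such as the Morse potential
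\begin{equation}\label{eq:morse}
K(x)=C_re^{-|x|/l_r}-C_ae^{-|x|/l_a}.
\end{equation}
A tip changes the dynamics. If it is attractive, smooth solutions of \eqref{eq:agg} can blow up in finite time \cite{BCL}, and they continue uniquely as measures with atoms and a discontinuous velocity field \cite{CDFLS,CJLV}. If it is repulsive, measure solutions are not unique in general; see \cite{BCDP} for $d=1$.

The limit has since been quantified by modulated energy methods. Carrillo and Choi treated smooth potentials with an additional local alignment force in \cite{CC20}. In \cite{CC21} they obtained, for $\nabla K\in W^{1,\infty}$, strong damping and a strong limiting solution, an error of order $\Eps^{1/2}$ in the bounded Lipschitz distance, and of order $\Eps$ for well-prepared data. Choi and Jung \cite{CJ} treated repulsive Riesz potentials, and several species are considered in \cite{CFI}. These results for singular kernels require a classical solution of \eqref{eq:agg} with a Lipschitz velocity field. Related limits for damped Euler systems appear in \cite{CCT,DFI}, and a limit beyond blow-up for a different, one-dimensional kinetic model appears in \cite{JV}. We know of no result for \eqref{eq:kin} that continues past blow-up.

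Throughout the paper $K$ is even, continuous, and $C^1$ away from the origin, with $|\nabla K(x)|\le C(1+|x|)$. We set $\nabla K(0)=0$, as in \cite{CDFLS}. We consider two classes:
\begin{itemize}
\item[(S)] \emph{Semiconvex potentials:} $K+\frac\lambda2|x|^2$ is convex for some $\lambda\ge0$.
\item[(R)] \emph{Repulsive tips:} $K=-a|x|+K_0$, where $a>0$, $K_0$ is radial, and $\nabla K_0$ is Lipschitz with constant $\Lambda$.
\end{itemize}
The potentials of \cite{FS} belong to (S). If $K=k(|x|)$ with $k\in C^2([0,\infty))$ and $k''$ bounded, then $K$ satisfies (S) when $k'(0)\ge0$ and (R) when $k'(0)<0$. In particular, every potential \eqref{eq:morse} belongs to one of the two classes.

The natural question is whether the limit holds with error $O(\Eps)$ for every such potential and every initial measure. Our main result (Theorem \ref{thm:main}) answers yes in class (S). For every $f_0$ with finite second moment and every measure solution of \eqref{eq:kin},
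\[
W_2(\rho_\Eps(t),\rho(t))\le CMe^{9\lambda t}\,\Eps\qquad\text{for all }t\ge0,\quad \lambda\Eps\le\tfrac1{24}.
\]
Here $C$ is universal and $M$ measures the initial velocities and forces. The bound is uniform in time when $K$ is convex. We also prove that $f_\Eps\to\rho\,\delta(v-u)$, at rate $\Eps^{1/2}$ in $L^2(0,T;W_2)$ and at all but countably many times. Both rates are optimal, and the exceptional times do occur.

In class (R) the answer is no, and what happens depends on the exponent $\alpha$ in the condition
\begin{equation}\label{eq:morrey}
\rho_0\bigl(\{y:|y-x|\le r\}\bigr)\le Lr^\alpha\qquad\text{for all }x\in\Rd,\ r>0,
\end{equation}
where $\rho_0$ is the first marginal of $f_0$. For $d\ge2$, Theorems \ref{thm:rep} and \ref{thm:fail} give three regimes.
\begin{itemize}
\item If $\alpha>1$, the error in $W_1$ is $O(\Eps)$. This covers $\rho_0\in L^p$ with $p>d/(d-1)$.
\item If $\alpha=1$, the error is $O(\Eps^{\exp(-Ct)})$, and it can be as large as $c\,\Eps^{1-ct}$.
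\item For every $\alpha<1$ there are data for which $\rho_0$ does not determine the limit.
\end{itemize}
For $d=1$ the limit holds whenever $\rho_0$ has no atoms, and it can fail otherwise. Unbounded forces, such as those in \cite{CJ}, are not considered here.

Several of our tools have precedents. When $\nabla K$ is Lipschitz, the variable $x+\Eps v$ (see \cite{CT}) readily gives an error of order $\Eps$. In class (R) we combine it with a weak--strong estimate in the spirit of \cite{Yud,CCH}; well-posedness in $L^p$ for such kernels is studied in \cite{BLR,RSW}. In class (S) this approach is not available. There we lift the problem to a space of random variables, as in \cite{CSS}, and use a Lyapunov functional with a cross term, as in \cite{CCT}. The new step is to compare the inertial trajectory with an average of the \emph{future} of the limiting one. This device is reminiscent of the multipliers of Zames and Falb \cite{ZF}. The resulting estimate parallels the optimal bounds for the implicit Euler scheme in \cite{Rulla,NSV}.

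The paper is organized as follows. Section \ref{sect:ode} treats the ODE model in a Hilbert space. Section \ref{sect:kin} introduces measure solutions and proves their existence. Section \ref{sect:est} collects the estimates needed for repulsive tips. Section \ref{sect:conv} contains the main theorems and their proofs.

\section{Convergence as $\Eps\to0$ of the ODE model}\label{sect:ode}

For smooth forces, the limit of \eqref{eq:particles} follows from Tikhonov's theorem \cite{Tikh}, as explained in \cite{FS}. We need a substitute that allows discontinuous forces and does not depend on $N$.

Let $\HH$ be a Hilbert space, and let $\En:\HH\to(-\infty,\infty]$ be proper and lower semicontinuous, with $\En+\frac\lambda2\|\cdot\|^2$ convex for some $\lambda\ge0$. We write $\xi\in\partial\En(x)$ if
\begin{equation}\label{eq:subgrad}
\En(z)\ge\En(x)+\ip{\xi}{z-x}-\tfrac\lambda2\|z-x\|^2\qquad\text{for all }z\in\HH.
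\end{equation}
Adding two such inequalities gives
\begin{equation}\label{eq:mono}
\ip{\xi-\zeta}{x-y}\ge-\lambda\|x-y\|^2\qquad\text{for }\xi\in\partial\En(x),\ \zeta\in\partial\En(y).
\end{equation}
We use the chain rule \cite[Lemme 3.3]{Brezis}: if $x\in H^1(0,T;\HH)$, $\xi\in L^2(0,T;\HH)$ and $\xi(t)\in\partial\En(x(t))$ a.e., then $\En(x)$ is absolutely continuous on $[0,T]$, with derivative $\ip\xi{\dot x}$.

Consider solutions $X\in H^2_{loc}([0,\infty);\HH)$ and $Y\in H^1_{loc}([0,\infty);\HH)$ of
\begin{equation}\label{eq:incl}
-\Eps\ddot X-\dot X\in\partial\En(X),\qquad -\dot Y\in\partial\En(Y)\qquad\text{for a.e. }t>0.
\end{equation}
By \eqref{eq:mono}, two solutions of the second inclusion satisfy
\begin{equation}\label{eq:contr}
\|Y_1(t)-Y_2(t)\|\le e^{\lambda t}\|Y_1(0)-Y_2(0)\|.
\end{equation}
If $\xi_0\in\partial\En(Y(0))$, then \eqref{eq:mono} also gives $\frac d{ds}\|Y(s)-Y(0)\|\le\|\xi_0\|+\lambda\|Y(s)-Y(0)\|$. Applying \eqref{eq:contr} to $Y$ and $Y(\cdot+s)$, dividing by $s$ and letting $s\to0$, we get
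\begin{equation}\label{eq:speed}
\|\dot Y(t)\|\le e^{\lambda t}\|\xi_0\|\qquad\text{for a.e. }t>0.
\end{equation}

\begin{Theorem}[Optimal error estimate]\label{thm:ode}
Let $X,Y$ solve \eqref{eq:incl} with $X(0)=Y(0)$. Let $\xi_0\in\partial\En(Y(0))$ and $M=\|\dot X(0)\|+\|\xi_0\|$. If $\lambda\Eps\le1/24$, then for all $t\ge0$,
\begin{equation}\label{eq:ode}
\|X(t)-Y(t)\|^2+\Eps\int_0^t\|\dot X-\dot Y\|^2\,ds\le CM^2e^{18\lambda t}\Eps^2,
\end{equation}
where $C$ is a universal constant.
\end{Theorem}

\begin{proof}
Write $Z=X-Y$, $V=\dot X$, $U=\dot Y$, $e=\En(Y)$ and $\ell(t)=Me^{\lambda t}$. Then $\|U\|\le\ell$ and $\dot e=-\|U\|^2$.

\emph{Step 1: averaging over the future.} For a function $g$ of time, set
\[
\bar g(t)=\int_0^\infty g(t+3\Eps s)\,e^{-s}\,ds,\qquad\text{so that}\qquad 3\Eps\,\ddt\bar g=\bar g-g.
\]
Since $6\lambda\Eps\le1/4$, all averages below converge. Let $q$ be the average of $\|U\|^2$, and let $\sigma=q-\|\bar U\|^2$. Then $0\le\sigma\le q\le\frac43\ell^2$, and
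\begin{equation}\label{eq:avg}
\ddt\bar Y=\bar U,\qquad \bar Y=Y+3\Eps\bar U,\qquad \ddt\bar e=-q,\qquad \bar e=e-3\Eps q .
\end{equation}

Use \eqref{eq:subgrad} at $x=X(t)$ with $z=Y(t+3\Eps s)$, and average in $s$. We have
\[
\tfrac12\|z-X(t)\|^2\le\|Z(t)\|^2+9\Eps^2s^2\ell(t)^2e^{s/4},\qquad 9\int_0^\infty s^2e^{-3s/4}ds<43.
\]
Therefore
\[
\ip{\Eps\dot V+V}{X-\bar Y}\le\bar e-\En(X)+\lambda\|Z\|^2+43\lambda\Eps^2\ell^2 .
\]
Next, \eqref{eq:subgrad} at $x=Y(t)$ with $z=X(t)$ reads
\begin{equation}\label{eq:EY}
-\ip UZ\le\En(X)-e+\tfrac\lambda2\|Z\|^2 .
\end{equation}
Add the two inequalities and use \eqref{eq:avg}. With $r=\frac32\lambda\|Z\|^2+43\lambda\Eps^2\ell^2$, the result is
\begin{equation}\label{eq:first}
\ddt\Bigl[\tfrac12\|Z\|^2+\Eps\ip V{X-\bar Y}\Bigr]\le\Eps\|V\|^2+2\Eps\ip V{\bar U}-3\Eps q+r .
\end{equation}

\emph{Step 2: the Lyapunov functional.} By the chain rule,
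\[
\ddt\Bigl[\tfrac\Eps2\|V\|^2+\En(X)-\bar e\Bigr]=-\|V\|^2+q .
\]
Adding $2\Eps$ times this identity to \eqref{eq:first} completes a square:
\begin{equation}\label{eq:Phi}
\dot\Phi+\Eps D\le r,\qquad D=\|V\|^2-2\ip V{\bar U}+q=\|V-\bar U\|^2+\sigma,
\end{equation}
where
\[
\Phi=\tfrac12\|Z\|^2+\Eps\ip VZ-3\Eps^2\ip V{\bar U}+\Eps^2\|V\|^2+2\Eps\bigl(\En(X)-e\bigr)+6\Eps^2q .
\]
Young's inequality, \eqref{eq:EY} and $\lambda\Eps\le1/24$ give
\begin{gather*}
\Eps|\ip VZ|\le\tfrac13\|Z\|^2+\tfrac34\Eps^2\|V\|^2,\qquad 3|\ip V{\bar U}|\le\tfrac18\|V\|^2+18q,\\
2\Eps\bigl(\En(X)-e\bigr)\ge-2\Eps\ell\|Z\|-\lambda\Eps\|Z\|^2\ge-\tfrac1{12}\|Z\|^2-24\Eps^2\ell^2 .
\end{gather*}
Hence $\Psi:=\Phi+40\Eps^2\ell^2\ge\frac1{12}\|Z\|^2$, and \eqref{eq:Phi} yields
\[
\dot\Psi+\Eps D\le18\lambda\Psi+123\lambda\Eps^2\ell^2 .
\]
Since $Z(0)=0$, we have $\Psi(0)\le53M^2\Eps^2$. By Gronwall's lemma,
\begin{equation}\label{eq:Psi}
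\tfrac1{12}\|Z(t)\|^2+\Eps\int_0^tD\,ds\le61M^2e^{18\lambda t}\Eps^2 .
\end{equation}

\emph{Step 3: removing the average.} We compute
\[
3\Eps\dot\sigma=q-\|U\|^2-2\ip{\bar U}{\bar U-U}=\sigma-\|U-\bar U\|^2 .
\]
Thus $\int_0^t\|U-\bar U\|^2\le\int_0^t\sigma+3\Eps\sigma(0)$, and so $\int_0^t\|V-U\|^2\le2\int_0^tD+8M^2\Eps$. Together with \eqref{eq:Psi}, this proves \eqref{eq:ode}.
\end{proof}

\section{Kinetic model and its measure solutions}\label{sect:kin}

\subsection{Solutions and characteristic paths}

Let $\mathcal P_2$ denote the probability measures with finite second moment, and let $W_1,W_2$ be the Wasserstein distances. With our convention $\nabla K(0)=0$, the field $\nabla K\ast\rho$ is defined at every point.

\begin{Definition}
A \emph{measure solution} of \eqref{eq:agg} or \eqref{eq:kin} is a narrowly continuous curve of probability measures on $t\ge0$, with second moments locally bounded in time, that takes the initial datum and satisfies the equation in the sense of distributions.
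\end{Definition}

This includes the solutions considered in \cite{FS}. We do not claim uniqueness for \eqref{eq:kin}; the convergence theorems apply to every solution.

Given a Polish probability space $(\Omega,\PP)$, let $\HH=L^2(\Omega;\Rd)$. A prime denotes an independent copy, and $\E'$ is the expectation over that copy. For $X\in\HH$ define
\[
F(X)=\E'\,\nabla K(X-X'),\qquad \En(X)=\tfrac12\,\E\E'K(X-X').
\]
Thus $F(X)$ is the value at $X$ of $\nabla K\ast\operatorname{law}(X)$, and $|F(X)|\le C(1+|X|+\E|X|)$. The characteristic equations are
\begin{align}
\Eps\ddot X+\dot X&=-F(X),\label{eq:X}\\
\dot Y&=-F(Y).\label{eq:Y}
\end{align}
They hold for a.e.\ time along almost every path, and hence also in $\HH$. The laws of $(X,\dot X)$ and $Y$ are measure solutions of \eqref{eq:kin} and \eqref{eq:agg}.

Conversely, every measure solution arises in this way. Indeed, the superposition principle \cite[Theorem 8.2.1]{AGS} states that a narrowly continuous probability solution of $\partial_t\mu+\nabla\cdot(b\mu)=0$, with $b$ Borel and $\int_0^T\!\int|b|^2d\mu_t\,dt<\infty$, is the family of time marginals of a probability measure on integral curves of $b$. We apply it on successive time intervals and concatenate the paths. By gluing two path measures along their initial positions, we can realize solutions with the same $\rho_0$ on one probability space, with
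\[
X(0)=Y(0)=:X_0 .
\]
We always do so, and we write $V=\dot X$, $V_0=V(0)$.

Equation \eqref{eq:X} gives
\begin{equation}\label{eq:duhamel}
V(t)=e^{-t/\Eps}V_0-\frac1\Eps\int_0^te^{-(t-s)/\Eps}F(X(s))\,ds .
\end{equation}
Hence $|V(t)|\le|V_0|+\sup_{s\le t}|F(X(s))|$. Gronwall's lemma, applied first to the expectation and then to each path, yields
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\bigl(|X|+|V|+|F(X)|\bigr)\le C_T\bigl(1+|X_0|+|V_0|+\E|X_0|+\E|V_0|\bigr),
\end{equation}
with $C_T$ independent of $\Eps$. The same bound, without $V_0$, holds for $Y$ and $\dot Y$.

\subsection{Existence}

The only difficulty is the force between particles at the same position. The following lemma deals with it.

\begin{Lemma}\label{lem:cluster}
Let $X\in\HH$. Let $\eta\in L^2(\Omega\times\Omega;\Rd)$ be antisymmetric and equal to $\nabla K(X-X')$ a.e.\ on $\{X\ne X'\}$. Then $\E'\eta-F(X)$ is orthogonal to every $G\in\HH$ such that $G=G'$ a.e.\ on $\{X=X'\}$.
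\end{Lemma}

\begin{proof}
We have $\E'\eta-F(X)=\E'[\one_{X=X'}\,\eta]$. By antisymmetry, its scalar product with $G$ equals $\frac12\E\E'[\one_{X=X'}\,\eta\cdot(G-G')]$, which is zero.
\end{proof}

\begin{Proposition}[Existence]\label{prop:exist}
Equations \eqref{eq:X} and \eqref{eq:Y} have global solutions for every initial law in $\mathcal P_2$. Suppose that $K$ is radial and that the initial positions and velocities lie in a linear subspace. Then the solution can be chosen to stay in that subspace. If, in addition, the initial law is invariant under a reflection preserving the subspace, the law of the path can be chosen invariant as well.
\end{Proposition}

\begin{proof}
We use compactness in path space; compare \cite{Hynd}. Let $K_n$ be radial mollifications of $K$, and let $f_0^n\to f_0$ in $W_2$ be finitely supported. The corresponding weighted particle systems have unique global solutions $X_n$, which satisfy \eqref{eq:bounds} uniformly in $n$. As $\Eps$ is fixed, this also bounds $\ddot X_n$, so the laws of $(X_n,\dot X_n)$ are tight in $C([0,\infty);\R^{2d})$.

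By Skorokhod's representation, we may assume along a subsequence that $(X_n,\dot X_n)\to(X,\dot X)$ locally uniformly in time, almost surely. We may also assume that $\nabla K_n(X_n-X_n')$ converges to some $\eta$ weakly in $L^2((0,T)\times\Omega^2)$ for every $T$. Then $\Eps\ddot X+\dot X=-\E'\eta$, and $\eta(t)$ satisfies the hypotheses of Lemma \ref{lem:cluster} for a.e.\ $t$.

A locally Lipschitz function has zero derivative a.e.\ on its zero set. Applying this twice, we find that $\dot X=\dot X'$ and $\ddot X=\ddot X'$ a.e.\ on $\{X=X'\}$. Hence $G=\E'\eta-F(X)$ is admissible in Lemma \ref{lem:cluster}, and therefore vanishes. This proves \eqref{eq:X}. The proof for \eqref{eq:Y} is the same, with one derivative fewer.

For the last two claims, choose $f_0^n$ with the required properties. They pass to the particle solutions by uniqueness, and then to the limit.
\end{proof}

\section{Uniform in $\Eps$ estimates for repulsive tips}\label{sect:est}

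In this section $K$ satisfies (R), $\Eps\le1$ and $4\Lambda\Eps\le1$. We write $\sgn x=x/|x|$, with $\sgn0=0$. The map $\sgn$ is monotone, so every field $u=-\nabla K\ast\rho$ satisfies
\begin{equation}\label{eq:expand}
(u(x)-u(y))\cdot(x-y)\ge-\Lambda|x-y|^2 .
\end{equation}
In particular, for every solution of \eqref{eq:Y}, almost surely,
\begin{equation}\label{eq:sep}
|Y(t)-Y'(t)|\ge e^{-\Lambda t}|X_0-X_0'|\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Upper estimates}

\begin{Proposition}[Estimate for the force]\label{prop:force}
Let $Y$ solve \eqref{eq:Y}, with $\rho_0$ free of atoms. Let $t\le T$, $\tilde X\in\HH$ and $Z=\tilde X-Y(t)$. Then
\begin{equation}\label{eq:force1}
\E|F(\tilde X)-F(Y(t))|\le2\Lambda\,\E|Z|+4a\,\E\E'\min\Bigl(1,\frac{e^{\Lambda t}|Z|}{|X_0-X_0'|}\Bigr).
\end{equation}
If \eqref{eq:morrey} holds with $\alpha\ge1$, the right-hand side is at most $C\omega(\E|Z|)$, where $C=C(a,\Lambda,\alpha,L,T)$ and
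\[
\omega(s)=s\quad\text{if }\alpha>1,\qquad \omega(s)=s\log(e+1/s)\quad\text{if }\alpha=1 .
\]
\end{Proposition}

\begin{proof}
We have $|\sgn x-\sgn y|\le2\min(1,|x-y|/|y|)$ for $y\ne0$. Apply this to $x=\tilde X-\tilde X'$ and $y=Y(t)-Y'(t)$, for which $|x-y|\le|Z|+|Z'|$. Then \eqref{eq:force1} follows from \eqref{eq:sep}, the subadditivity of $\min(1,\cdot)$, and symmetry.

Under \eqref{eq:morrey}, for every $s>0$,
\[
\E'\min\Bigl(1,\frac s{|X_0-X_0'|}\Bigr)\le\int_0^1\min\bigl(1,L(s/\tau)^\alpha\bigr)\,d\tau\le C\omega(s).
\]
The function $\omega$ is increasing and concave, and $\omega(s)\ge s$. Jensen's inequality completes the proof.
\end{proof}

We also need a positivity property of the overdamped oscillator. Let $\mu\le\nu$ be the roots of $\Eps z^2-z+\Lambda=0$. They satisfy $0\le\mu\le2\Lambda$ and $\frac12\le\Eps\nu\le1$.

\begin{Lemma}\label{lem:pos}
Let $g\in W^{2,\infty}_{loc}([0,\infty))$ and $w=\Eps e^{\mu t}(\dot g+\nu g)$. Then
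\begin{equation}\label{eq:w}
\dot w=e^{\mu t}(\Eps\ddot g+\dot g+\Lambda g),\qquad
g(t)=e^{-\nu t}g(0)+\frac1\Eps\int_0^te^{-\nu(t-s)-\mu s}w(s)\,ds .
\end{equation}
If $g(0)\ge0$, $w(0)>0$, and $\Eps\ddot g+\dot g+\Lambda g\ge0$ a.e.\ on $\{g>0\}$, then $g(t)>0$ for all $t>0$.
\end{Lemma}

\begin{proof}
The identities follow from $\Eps(\mu+\nu)=1$ and $\Eps\mu\nu=\Lambda$. The second one shows that $g>0$ for small $t>0$. Up to a first positive zero of $g$, the function $w$ is nondecreasing and hence positive. The second identity then excludes such a zero.
\end{proof}

\subsection{A lower estimate: spreading away from a line}\label{subsect:spread}

Let $d\ge2$, let $\rho_0$ be supported in the segment $[0,1]e_1$, and take
\begin{equation}\label{eq:sharp}
f_0^\sharp=\rho_0\otimes\tfrac12(\delta_{e_2}+\delta_{-e_2}).
\end{equation}
Proposition \ref{prop:exist} gives a solution that stays in the $(e_1,e_2)$-plane and is symmetric under $x_2\mapsto-x_2$. In this subsection $\PP$ is conditioned on $V_0=e_2$, and we write $X=(p,h)$. Thus $\rho_\Eps(t)$ is the mean of the laws of $(p,h)$ and $(p,-h)$. Times lie in $[0,1]$, and the constants $c,C>0$ depend only on $a$ and $\Lambda$. By \eqref{eq:bounds}, $|\dot p|+|\dot h|\le C$.

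The height $h$ satisfies $h(0)=0$, $\dot h(0)=1$ and
\[
\Eps\ddot h+\dot h=aJ-(\partial_2K_0\ast\rho_\Eps)(p,h),\qquad J=\tfrac12\E'\bigl[\varphi(h+h')+\varphi(h-h')\bigr].
\]
Here $\varphi(y)=y/\sqrt{(p-p')^2+y^2}$, with $\varphi(0)=0$. The function $\varphi$ is odd and nondecreasing, so the integrand of $J$ is nonnegative when $h>0$. By symmetry, $\partial_2K_0\ast\rho_\Eps$ vanishes on the axis, so its value at $(p,h)$ is at most $\Lambda|h|$ in modulus. Lemma \ref{lem:pos} therefore applies to $g=h$. It gives $h>0$ for $t>0$, and the associated function $w$ satisfies
\begin{equation}\label{eq:hw}
w(0)=\Eps,\qquad \dot w\ge aJ\ge0,\qquad h\le2w,\qquad w\le Ch\ \text{ for }t\in[\Eps,1].
\end{equation}
The third bound follows from \eqref{eq:w} and the monotonicity of $w$. For the fourth, \eqref{eq:w} and $w\ge\Eps$ give $h\ge c\Eps$ for $t\ge\Eps$, while $w\le C(\Eps+h)$ by definition.

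The next estimate shows that few particles can remain low for long.

\begin{Proposition}[Spreading estimate]\label{prop:spread}
Let $\Eps\le H<1$, $0<H_-<H$ and $\Eps\le t_-<t_+\le1$. Suppose that the support of $\rho_0$ is covered by $N$ intervals of length $\sqrt H$, and let $\gamma\ge N\sqrt H$. Then the event $A=\{w(t_-)\ge H_-,\ w(t_+)<H\}$ satisfies
\begin{equation}\label{eq:spread}
\PP(A)\,\log\frac1H\,\log\frac{t_++\gamma}{t_-+\gamma}\le C\log\frac H{H_-}.
\end{equation}
\end{Proposition}

\begin{proof}
Set $m=\PP(A)$ and $\beta=\sqrt H$. On $A$ we have $h\le2H$ throughout $[0,t_+]$.

\emph{Step 1: horizontal confinement.} We claim that, for $s\le t_+$, the abscissae $p(s)$ of the particles in $A$ lie in at most $N$ intervals of total length at most $C(s+\gamma)$.

The function $\psi(s,\cdot)=|\cdot|\ast\rho_\Eps(s)$ is convex and $1$-Lipschitz, and $\sgn\ast\rho_\Eps$ is a subgradient of it at every point. For $y\in\R$ define
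\[
b(s,y)=a\,\frac{\psi(s,(y+\beta)e_1)-\psi(s,ye_1)}\beta-(\partial_1K_0\ast\rho_\Eps)(s,ye_1).
\]
This field is continuous, and Lipschitz in $y$. Its first term is nondecreasing in $y$ with values in $[-a,a]$, and its second term is $\Lambda$-Lipschitz.

Let $P=p+\Eps\dot p$. Then $P(0)=p(0)$, $|P-p|\le CH$, and $\dot P$ is the first component of $-\nabla K\ast\rho_\Eps$ at $(p,h)$. The first component of a subgradient of $\psi$ lies between the backward and forward difference quotients with step $\beta$. On $A$, moving the base point from $(p,h)$ to $(P,0)$ changes these quotients by at most $CH/\beta=C\beta$. Hence there is $\kappa=\kappa(a,\Lambda)>0$ such that, on $A$,
\[
b(s,P-\beta)-\kappa\beta\le\dot P\le b(s,P)+\kappa\beta .
\]

Let $[y_j,y_j+\beta]$, $1\le j\le N$, be the covering intervals, and solve
\[
\dot l_j=b(s,l_j)-\kappa\beta,\quad l_j(0)=y_j-\beta,\qquad\quad
\dot r_j=b(s,r_j)+\kappa\beta,\quad r_j(0)=y_j+\beta .
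\]
By comparison, a particle of $A$ starting in the $j$th interval satisfies $l_j\le P-\beta$ and $P\le r_j$. Let $S(s)=\bigcup_j[l_j,r_j]$. The curves $l_j$ keep their order, and so do the curves $r_j$. Each difference $r_i-l_j$ has derivative $2\kappa\beta>0$ where it vanishes, so it vanishes at most once. Hence, except at finitely many times, we can differentiate the length of $S$ component by component:
\[
\frac d{ds}|S|\le2a+\Lambda|S|+2\kappa N\beta,\qquad |S(0)|\le2N\beta .
\]
Thus $|S(s)|\le C(s+\gamma)$. Enlarging each component by $CH$ proves the claim.

\emph{Step 2: close pairs.} For $r\le\beta$, the set found in Step 1 meets at most $C(s+\gamma)/r$ cells of a grid of mesh $r$. By the Cauchy--Schwarz inequality,
\[
\E\E'\bigl[\one_A\one_A'\,\one_{|p-p'|\le r}\bigr]\ge\frac{c\,m^2r}{s+\gamma}.
\]
For two particles of $A$ we have $h+h'\le4H$, and hence
\[
\frac1{|p-p'|+h+h'}\ge\frac15\int_H^\beta\one_{|p-p'|\le r}\,\frac{dr}{r^2}.
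\]
It follows that, for $0<s\le t_+$,
\begin{equation}\label{eq:pairs}
\E\E'\frac{\one_A\one_A'}{|p-p'|+h+h'}\ge\frac{c\,m^2\log(1/H)}{s+\gamma}.
\end{equation}

\emph{Step 3: vertical growth.} The integrand of $J$ is nonnegative, so we may discard the particles outside $A$. Symmetrizing the remaining integral gives
\[
\E\Bigl[\one_A\frac Jh\Bigr]\ge\frac14\,\E\E'\Bigl[\one_A\one_A'\,\frac{(h+h')\varphi(h+h')-(h-h')\varphi(h-h')}{hh'}\Bigr].
\]
We have $y\varphi(y)=\phi(y^2)$, where $\phi(z)=z/\sqrt{(p-p')^2+z}$ has derivative at least $\frac12((p-p')^2+z)^{-1/2}$. Since $(h+h')^2-(h-h')^2=4hh'$, the fraction above is at least $2/(|p-p'|+h+h')$. Combining this with \eqref{eq:hw} and \eqref{eq:pairs}, we obtain
\[
m\log\frac H{H_-}\ge\E\Bigl[\one_A\log\frac{w(t_+)}{w(t_-)}\Bigr]
\ge c\int_{t_-}^{t_+}\E\Bigl[\one_A\frac Jh\Bigr]ds
\ge c\,m^2\log\frac1H\int_{t_-}^{t_+}\frac{ds}{s+\gamma}.
\]
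This is \eqref{eq:spread}.
\end{proof}

\section{Convergence as $\Eps\to0$ of solutions to \eqref{eq:kin}}\label{sect:conv}

Given a solution $\rho$ of \eqref{eq:agg}, we write
\[
f(t,x,v)=\rho(t,x)\,\delta(v-u(t,x)).
\]
Equivalently, $f(t)$ is the law of $(Y(t),U(t))$, where $U(t):=-F(Y(t))$ for \emph{every} $t$.

\subsection{Semiconvex potentials}

\begin{Theorem}[Optimal convergence for arbitrary measures]\label{thm:main}
Let $K$ satisfy {\rm(S)} and let $f_0\in\mathcal P_2(\Rd\times\Rd)$. Let $\rho$ be the unique measure solution of \eqref{eq:agg} with datum $\rho_0$, and set
\[
M=\|v\|_{L^2(f_0)}+\|\nabla K\ast\rho_0\|_{L^2(\rho_0)}.
\]
For $\lambda\Eps\le1/24$, let $f_\Eps$ be any measure solution of \eqref{eq:kin}. Then, with a universal constant $C$,
\begin{align}
W_2(\rho_\Eps(t),\rho(t))&\le CMe^{9\lambda t}\,\Eps&&\text{for all }t\ge0,\label{eq:main1}\\
\int_0^TW_2^2(f_\Eps(t),f(t))\,dt&\le CM^2e^{18\lambda T}(1+\Eps T)\,\Eps&&\text{for all }T>0.\label{eq:main2}
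\end{align}
Moreover, $W_2(f_\Eps(t),f(t))\to0$ at every $t>0$ where $t\mapsto\|u(t)\|_{L^2(\rho(t))}$ is continuous. This excludes at most countably many times, and none if $K\in C^1(\Rd)$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the rates.} For all $x,z\in\Rd$,
\[
K(z)\ge K(x)+\nabla K(x)\cdot(z-x)-\tfrac\lambda2|z-x|^2 .
\]
This holds also at $x=0$, because an even convex function is minimal at the origin. Take $X,\tilde X\in\HH$, put $x=X-X'$ and $z=\tilde X-\tilde X'$, and integrate. Since $\nabla K$ is odd and $\E\E'|G-G'|^2\le2\|G\|^2$ for $G\in\HH$, we obtain \eqref{eq:subgrad} with $\xi=F(X)$. Hence $\En+\frac\lambda2\|\cdot\|^2$ is convex and lower semicontinuous, and
\[
F(X)\in\partial\En(X)\qquad\text{for every }X\in\HH.
\]
So solutions of \eqref{eq:X} and \eqref{eq:Y} solve \eqref{eq:incl}. Uniqueness of $\rho$, known from \cite{CDFLS,CJLV}, follows from \eqref{eq:contr}. Theorem \ref{thm:ode} with $\xi_0=F(X_0)$ gives \eqref{eq:main1} and \eqref{eq:main2}, since $(X,V)$ and $(Y,U)$ form a coupling of $f_\Eps$ and $f$.

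\emph{Step 2: continuity of $U$.} Suppose $Y_n\to Y_\infty$ in $\HH$. Every weak limit point of $\nabla K(Y_n-Y_n')$ in $L^2(\Omega^2)$ satisfies the hypotheses of Lemma \ref{lem:cluster} with $X=Y_\infty$. Taking $G=F(Y_\infty)$ there, we get
\[
\ip{F(Y_n)}{F(Y_\infty)}\to\|F(Y_\infty)\|^2 .
\]
Consequently $\|U(t)\|$ is lower semicontinuous, and $U$ is continuous wherever $\|U\|$ is.

By \eqref{eq:speed} started at an arbitrary time $s$, we have $\|U(t)\|\le e^{\lambda(t-s)}\|U(s)\|$ for a.e.\ $t>s$. By lower semicontinuity this holds for all $t>s$. So $e^{-\lambda t}\|U(t)\|$ is nonincreasing and has at most countably many discontinuities. If $K\in C^1$, then $F$ is continuous on $\HH$ and there are none.

\emph{Step 3: convergence at a fixed time.} Let $U$ be continuous at $t_*>0$, and put $U_*=U(t_*)$. Fix $R\ge1$ and let $I=[t_*-R\Eps,t_*]$. The probability space may depend on $\Eps$, but we keep the law of the path $Y$ fixed. In this step $C$ is independent of $\Eps$ and $R$, and $o(\cdot)$ refers to $\Eps\to0$ with $R$ fixed, uniformly on $I$.

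Write $Z=X-Y$ and $\xi=F(X)$. By \eqref{eq:bounds} and \eqref{eq:ode}, on $I$ we have
\[
\|V\|+\|\xi\|\le C,\qquad\|Z\|\le C\Eps,\qquad\|U-U_*\|=o(1),\qquad\int_I\|V-U\|^2dt\le C\Eps .
\]
Define
\[
G=\En(X)-\En(Y)+\ip{U_*}Z,\qquad \mathcal G=G+\tfrac\Eps2\|V-U_*\|^2 .
\]
Inequality \eqref{eq:subgrad}, used at $Y$ and at $X$, gives
\begin{equation}\label{eq:G}
-o(\Eps)\le G\le\ip{\xi+U_*}Z+\tfrac\lambda2\|Z\|^2=-\ip{\Eps\dot V+\dot Z}Z+o(\Eps).
\end{equation}
Integrating by parts, we find
\[
\int_IG\,dt\le-\Bigl[\Eps\ip{V-U_*}Z+\tfrac12\|Z\|^2\Bigr]_{t_*-R\Eps}^{t_*}+\Eps\int_I\ip{V-U_*}{V-U}\,dt+o(\Eps^2).
\]
Hence $\int_I\mathcal G\,dt\le C\Eps^2+o(\Eps^2)$, and there is $t_1\in I$ with $\mathcal G(t_1)\le C\Eps/R+o(\Eps)$.

It remains to show that $\mathcal G$ cannot grow much on $I$. The chain rule gives
\[
\dot{\mathcal G}=\ip{\xi+U_*}{U_*}-\|V-U_*\|^2+\ip{U-U_*}U .
\]
For $t\in I$, apply \eqref{eq:mono} to $X(t)$ and $Y(t+\sqrt\Eps)$:
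\[
\ip{\xi(t)+U(t+\sqrt\Eps)}{Y(t+\sqrt\Eps)-X(t)}\le\lambda\|Y(t+\sqrt\Eps)-X(t)\|^2 .
\]
By continuity of $U$ at $t_*$, we have $U(t+\sqrt\Eps)=U_*+o(1)$ and $Y(t+\sqrt\Eps)-X(t)=\sqrt\Eps\,(U_*+o(1))$. Dividing by $\sqrt\Eps$ gives $\ip{\xi+U_*}{U_*}\le o(1)$.

Thus $\dot{\mathcal G}\le o(1)$ on $I$, and $\mathcal G(t_*)\le C\Eps/R+o(\Eps)$. With the lower bound in \eqref{eq:G}, this yields
\[
\limsup_{\Eps\to0}\|V(t_*)-U_*\|^2\le C/R .
\]
Since $R$ is arbitrary and $\|Z(t_*)\|\to0$, the proof is complete.
\end{proof}

\begin{rmk}[Optimality of the rates]\label{rmk:opt}
Let $v_*=\E V_0$. Since $\E F(X)=\E F(Y)=0$, we have $\E(V-U)=e^{-t/\Eps}v_*$. Therefore, for every potential and every datum,
\[
W_1(\rho_\Eps(t),\rho(t))\ge\Eps(1-e^{-t/\Eps})|v_*|,\qquad
\int_0^TW_1^2(f_\Eps,f)\,dt\ge\tfrac\Eps2(1-e^{-2T/\Eps})|v_*|^2 .
\]
So neither power of $\Eps$ in Theorem \ref{thm:main} can be improved.
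\end{rmk}

\begin{rmk}[Exceptional times]
Take $d=1$, $K=|x|$, and two equal masses at rest at $\pm\frac12$. For $t\le1$ they are located at $\pm\frac12\bigl(1-t+\Eps(1-e^{-t/\Eps})\bigr)$. Hence $f_\Eps(1)\to\delta_0\otimes\frac12(\delta_{1/2}+\delta_{-1/2})$, whereas $f(1)=\delta_0\otimes\delta_0$. Convergence in phase space thus fails at the collision time.
\end{rmk}

\begin{rmk}[Particles]
The empirical measure of any solution of \eqref{eq:particles}, collisions included, solves \eqref{eq:kin}. Let $\rho^N_\Eps$ be its first marginal and $M_N$ the corresponding value of $M$. Then \eqref{eq:main1} and \eqref{eq:contr} give
\[
W_2(\rho^N_\Eps(t),\rho(t))\le e^{\lambda t}W_2(\rho^N_0,\rho_0)+CM_Ne^{9\lambda t}\Eps .
\]
If $M_N$ stays bounded and $\rho_0^N\to\rho_0$ in $W_2$, the limits $N\to\infty$ and $\Eps\to0$ can thus be taken together, with no relation between $N$ and $\Eps$.
\end{rmk}

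\subsection{Repulsive tips}

For a datum $f_0$, set
\[
\pi_\Eps=(f_0\otimes f_0)\bigl\{|x-x'|\le2\Eps|v-v'|\bigr\}.
\]
If $\rho_0$ has no atoms, then $\pi_\Eps\to0$. If \eqref{eq:morrey} holds with $0<\alpha\le1$, then $\pi_\Eps\le2L\,\E(4\Eps|V_0|)^\alpha\le C\Eps^\alpha$.

\begin{Theorem}[Convergence for repulsive tips]\label{thm:rep}
Let $K$ satisfy {\rm(R)}, and let $f_0\in\mathcal P_2(\Rd\times\Rd)$ and $T>0$. In each of the three cases below, \eqref{eq:agg} has a unique measure solution $\rho$ with datum $\rho_0$. For small $\Eps$ and all $t\le T$, every measure solution of \eqref{eq:kin} satisfies
\[
W_1(\rho_\Eps(t),\rho(t))\le
\begin{cases}
C\Eps&\text{if \eqref{eq:morrey} holds with }\alpha>1,\\
C\Eps^{\exp(-Ct)}&\text{if \eqref{eq:morrey} holds with }\alpha=1,\\
C(\Eps+\pi_\Eps)&\text{if $d=1$ and $\rho_0$ has no atoms},
\end{cases}
\]
where $C=C(K,f_0,T)$. In each case, $W_1(f_\Eps(t),f(t))\to0$ for every $t>0$.
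\end{Theorem}

In particular, the rate is $O(\Eps)$ for all bounded densities in every dimension. By Remark \ref{rmk:opt}, this rate is optimal. We do not know whether the bound $O(\Eps^\alpha)$ for $d=1$ and $\alpha<1$ is sharp.

\begin{proof}
\emph{Step 1: the first two cases.} Let $Y$ solve \eqref{eq:Y} and put $z(t)=\E|X(t)-Y(t)|$. Integrating \eqref{eq:X} and \eqref{eq:Y} gives
\[
X(t)-Y(t)=\Eps(V_0-V(t))-\int_0^t\bigl(F(X)-F(Y)\bigr)ds .
\]
By \eqref{eq:bounds},
\begin{equation}\label{eq:z}
z(t)\le C\Eps+\int_0^t\E|F(X)-F(Y)|\,ds .
\end{equation}
Proposition \ref{prop:force} bounds the integrand by $C\omega(z)$. For $\alpha>1$, Gronwall's lemma gives $z\le C\Eps$. For $\alpha=1$, we have $\omega(s)\le2s\log(1/s)$ when $s\le1/e$. Comparison with the corresponding ODE gives $z(t)\le(C\Eps)^{\exp(-2Ct)}$ on $[0,T]$, for small $\Eps$. The same argument for two solutions of \eqref{eq:Y}, without the term $C\Eps$, proves uniqueness.

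\emph{Step 2: dimension one.} By \eqref{eq:sep}, $\sgn(Y-Y')=\sgn(X_0-X_0')$ for all times, almost surely. Consider a pair with $X_0-X_0'>2\Eps|V_0-V_0'|$, and let $g=X-X'$. By \eqref{eq:expand}, $\Eps\ddot g+\dot g+\Lambda g\ge0$ where $g>0$. Since $\Eps\nu\ge\frac12$, the function $w$ of Lemma \ref{lem:pos} has $w(0)>0$. So $g$ stays positive.

Hence $\sgn(X-X')=\sgn(Y-Y')$ for all times, outside a set of pairs of probability $\pi_\Eps$. It follows that
\[
\E|F(X)-F(Y)|\le2\Lambda z+2a\pi_\Eps ,
\]
and \eqref{eq:z} gives $z\le C(\Eps+\pi_\Eps)$. For two solutions of \eqref{eq:Y} the signs agree almost surely, which proves uniqueness.

\emph{Step 3: velocities.} Fix $t\in(0,T]$. For $s\le t$ we have $\E|X(s)-Y(t)|\le z(s)+C(t-s)$. By \eqref{eq:force1}, for every $r\in(0,1]$,
\[
\E|F(X(s))-F(Y(t))|\le\frac Cr\bigl(z(s)+t-s\bigr)+4a\,(\rho_0\otimes\rho_0)\{|x-x'|\le r\}.
\]
Insert this in \eqref{eq:duhamel}, and let first $\Eps\to0$ and then $r\to0$. As $\rho_0$ has no atoms, we get $\E|V(t)-U(t)|\to0$.
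\end{proof}

\subsection{Sharpness of the threshold}

The last result shows that the hypotheses of Theorem \ref{thm:rep} are sharp for every potential in class (R).

\begin{Theorem}[Loss of the rate and of the limit]\label{thm:fail}
Let $K$ satisfy {\rm(R)} and let $0<t\le1$.
\begin{itemize}
\item[(i)] Let $d\ge2$ and let $\rho_0$ be uniform on $[0,1]e_1$, so that \eqref{eq:morrey} holds with $\alpha=1$. For the datum \eqref{eq:sharp}, there are solutions of \eqref{eq:kin} such that, for all small $\Eps$,
\[
W_1(\rho_\Eps(t),\rho(t))\ge c\,\Eps^{1-ct},\qquad c=c(a,\Lambda)>0 .
\]
\item[(ii)] Let $d\ge2$ and $0<\alpha<1$. There are two compactly supported data $f_0^\flat,f_0^\sharp$ with the same first marginal $\rho_0$, which satisfies \eqref{eq:morrey}, and corresponding solutions of \eqref{eq:kin}, such that
\[
\liminf_{\Eps\to0}W_1\bigl(\rho^\flat_\Eps(t),\rho^\sharp_\Eps(t)\bigr)>0 .
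\]
\item[(iii)] The last inequality also holds for two such data with $\rho_0=\delta_0$, in any dimension $d\ge1$.
\end{itemize}
The data and the solutions do not depend on $t$.
\end{Theorem}

\begin{proof}
For (i) and (ii) we use the solution of Section \ref{subsect:spread}. Its $W_1$ distance at time $t$ to any measure carried by the axis $\R e_1$ is at least $\E h(t)$. By \eqref{eq:hw}, $\E h(t)\ge c\,\E w(t)$ for $t\ge\Eps$.

(i) By Proposition \ref{prop:exist} and uniqueness, $\rho(t)$ is carried by the axis. Let $\Eps\le t/2$ and $\theta=c_0t$, with $c_0\le\frac12$ to be chosen. Apply Proposition \ref{prop:spread} with
\[
H_-=\Eps,\qquad H=\Eps^{1-\theta},\qquad t_-=\Eps,\qquad t_+=t,\qquad\gamma=2 .
\]
Since $w\ge\Eps$ always and $\log\frac{t+2}{\Eps+2}\ge t/6$, we obtain
\[
\PP\bigl(w(t)<\Eps^{1-\theta}\bigr)\le\frac{C\theta}{(1-\theta)t}\le2Cc_0 .
\]
This is at most $\frac12$ for small $c_0$. Hence $\E w(t)\ge\frac12\Eps^{1-c_0t}$.

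(ii) Let $\rho_0$ be the natural probability measure on the Cantor subset of $[0,1]e_1$ generated by two similarities of ratio $2^{-1/\alpha}$. It satisfies \eqref{eq:morrey}, and for $r\le1$ its support is covered by at most $C_\alpha r^{-\alpha}$ intervals of length $r$. Take $f_0^\sharp$ as in \eqref{eq:sharp} and $f_0^\flat=\rho_0\otimes\delta_0$. For $f_0^\flat$, Proposition \ref{prop:exist} gives a solution carried by the axis. It suffices to bound $\E w(t)$ from below for the other solution, uniformly in $\Eps$.

Set $H_k=\exp(-2^k)$ and $t_k=\exp(-k^3)$. For all large $k$ we have $H_k\le t_{k+1}$ and $C_\alpha H_k^{(1-\alpha)/2}\le t_{k+1}$. For such $k$, and for $\Eps\le H_k$, Proposition \ref{prop:spread} applies with
\[
H_-=H_{k+1},\qquad H=H_k,\qquad t_-=\gamma=t_{k+1},\qquad t_+=t_k .
\]
Here $\log(H/H_-)=\log(1/H)$ and $\log\frac{t_++\gamma}{t_-+\gamma}\ge3k^2$. Therefore
\begin{equation}\label{eq:cascade}
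\PP\bigl(w(t_{k+1})\ge H_{k+1},\ w(t_k)<H_k\bigr)\le C/k^2 .
\end{equation}
Choose $k_0$ so large that \eqref{eq:cascade} is available for $k\ge k_0$, that $t_{k_0}\le t$, and that $\sum_{k\ge k_0}C/k^2\le\frac12$. Given $\Eps\le H_{k_0}$, let $n\ge k_0$ satisfy $H_{n+1}<\Eps\le H_n$. Almost surely $w(t_{n+1})\ge\Eps>H_{n+1}$. So a particle with $w(t_{k_0})<H_{k_0}$ belongs to one of the events in \eqref{eq:cascade} with $k_0\le k\le n$. Hence $\PP(w(t_{k_0})<H_{k_0})\le\frac12$. Since $w$ is nondecreasing,
\[
\E w(t)\ge\tfrac12H_{k_0}\qquad\text{for all }\Eps\le H_{k_0}.
\]

(iii) The datum $f_0^\flat=\delta_0\otimes\delta_0$ is stationary. For $f_0^\sharp=\delta_0\otimes\frac12(\delta_{e_1}+\delta_{-e_1})$, solve
\[
\Eps\ddot g+\dot g=\tfrac a2-\tfrac12\partial_1K_0(2ge_1),\qquad g(0)=0,\quad\dot g(0)=1 .
\]
Then $\Eps\ddot g+\dot g+\Lambda g\ge a/2$ where $g>0$, so $g>0$ for $t>0$ by Lemma \ref{lem:pos}. Two equal masses at $\pm g(t)e_1$ therefore solve \eqref{eq:kin}. By \eqref{eq:w} we have $w(s)\ge as/2$, and then $\liminf_{\Eps\to0}g(t)\ge e^{-2\Lambda}at/2>0$.
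\end{proof}

\end{document}
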